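\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introdefinition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A counting proof of the Lipschitz continuity of the IDS]
{A counting proof of the Lipschitz continuity of the integrated density of
states for sign-indefinite potentials}
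\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Wegner estimate of Kostrykin and Veseli\'c for
alloy type Schr\"odinger operators whose single site potential is a
sign-changing generalized step function. No Toeplitz or circulant matrix is
inverted, and the spectral averaging theorem is replaced by the fact that the
trace of a matrix is the sum of its eigenvalues. The proof works in every
dimension and needs the symbol of the potential to be nonzero only at the
origin.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{s:intro}

The subject of this note is the alloy type operator
\begin{equation}\label{model}
H_\omega=-\Delta+V_0+V_\omega,\qquad
V_\omega(x)=\sum_{j\in\Z^d}\omega_j\,u(x-j),
\end{equation}
acting in $L^2(\R^d)$. Our standing assumptions are those of Kostrykin and
Veseli\'c \cite{KV}. The potential $V_0$ is $\Z^d$-periodic, and the
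\emph{single site potential} $u$ is real and compactly supported. The
coupling constants $\omega_j$ are independent with a common, compactly
supported density $f$, whose total variation $\Var(f)$ over $\R$ is finite.
We write $\E$ for the expectation. Both $V_0$ and $V_\omega$ have
$\Delta$-bound zero, with constants that do not depend on
$\omega\in(\supp f)^{\Z^d}$.

Put $\Lambda_l(y)=y+(-l/2,l/2)^d$ and $\Lambda_l=\Lambda_l(0)$, and write
$\chi_j$ for the indicator of $\Lambda_1(j)$. For $l\geq1$ let $H_\omega^l$
be the operator \eqref{model} on $\Lambda_l$ with periodic, Dirichlet, or
Neumann boundary conditions, $\fD\subset H^1(\Lambda_l)$ its form domain, and
$\EE_\omega^l$ its spectral measure. A standard consequence of the relative
boundedness, recalled in Appendix \ref{app}, is that
\begin{equation}\label{form}
\langle\psi,H_\omega^l\psi\rangle\geq\tfrac12\|\nabla\psi\|^2-c_0\|\psi\|^2,
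\qquad\psi\in\fD,
\end{equation}
with $c_0\geq 0$ independent of $l$ and $\omega$. One value of $c_0$ serves
for all densities $f$ supported in a given bounded interval. The
\emph{integrated density of states} (IDS) is the non-random, non-decreasing
function $N$ such that $l^{-d}\tr\EE_\omega^l((-\infty,E))\to N(E)$ almost
surely as $l\to\infty$, at every continuity point $E$ of $N$.

\begin{introdefinition}[\cite{KV}]
Let $p=2$ if $d\leq3$ and $p>d/2$ if $d\geq4$. The potential $u$ is a
\emph{generalized step function} if
\begin{equation*}
u(x)=\sum_{k\in\Z^d}a_k\,w(x-k),
\end{equation*}
where $a$ is a finitely supported real sequence and $w\in L^p(\R^d)$ obeys
$w\geq\kappa\chi_0$ for some $\kappa>0$. Its \emph{symbol} is
$s_a(\theta)=\sum_k a_k\e^{\ii\langle k,\theta\rangle}$,
$\theta\in(-\pi,\pi]^d$.
\end{introdefinition}

\begin{introtheorem}[Density of states]\label{main}
Let $d\geq1$ and let $u$ be a generalized step function with $s_a(0)\neq0$.
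Then for all $E\in\R$, $\epsilon\geq0$, and $l\geq1$
\begin{equation}\label{wegner}
\E\bigl\{\tr\EE_\omega^l([E-\epsilon,E])\bigr\}
\leq C\,\e^{E}\Var(f)\,\epsilon\,l^d,
\end{equation}
where $C$ depends only on $d$, $a$, $\kappa$, and $c_0$. Consequently, the
IDS is locally Lipschitz continuous, and its derivative exists almost
everywhere and is at most $C\e^{E_1}\Var(f)$ on $(-\infty,E_1]$.
\end{introtheorem}

The main result of \cite{KV}, Theorem 1 there, is the case where $d\leq2$
and $s_a$ has no zeros at all. Theorem 3 of \cite{KV}, in which one $|a_k|$
exceeds the sum of the others, is contained in Theorem \ref{main} as well.
The constant $C$ is the same for all $f$ supported in a fixed bounded
interval. This is the sense in which the constant of \cite{KV} is independent
of $f$, and unrestricted independence is false, see Remark \ref{r:const}.
The proof also shows that $\e^E$ may be replaced by a factor of order
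$E^{d/2}$ at high energies.

Let us review the earlier proofs. Bounds of the type \eqref{wegner} go back
to Wegner \cite{Wegner}. For generalized step functions with a dominant
coefficient they were obtained by Veseli\'c \cite{V02}. After \cite{KV}, he
removed the restriction $d\leq2$ for bounded potentials with nowhere
vanishing symbol \cite{V10a}, and this is the simplest previous proof known
to us. The arguments of \cite{KV} and \cite{V10a} have three parts.
\begin{enumerate}
\item[(a)] The trace is localized to unit cubes by a heat semigroup estimate
from \cite{CH94}, which uses Neumann bracketing and Jensen's inequality.
\item[(b)] The local terms are bounded by the spectral averaging theorem
\cite{KS,CH94}, after a linear change of the random variables and a
mollification of $f$.
\item[(c)] The change of variables is found by inverting finite versions of
the matrix $\{a_{j-k}\}$ with uniform $\ell^1$-bounds. In \cite{KV} this
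rests on the finite section theorems of Kozak and Kozak--Simonenko, in
\cite{V10a} on circulant matrices and Wiener's $1/f$ theorem.
\end{enumerate}
For symbols with zeros, the estimate of \cite{LPTV} holds at all energies but
is at least quadratic in the volume. The estimate of Hislop and Klopp
\cite{HK} allows more general $u$ and is linear in the volume, but it is of
H\"older type in $\epsilon$ and restricted in energy. On the lattice, where
$u$ is an operator of finite rank, the condition $s_a(0)\neq0$ is known to
suffice \cite{V10b}.

Our proof uses none of the theorems in (a)--(c). It counts negative
eigenvalues of quadratic forms. By the Poincar\'e inequality, raising the
energy by $\epsilon$ adds no more eigenvalues than $O(l^d)$ local rank one
perturbations of size $2\epsilon$ do. Each of these is dominated by
$2\epsilon W$, where $W$ is a strictly positive linear combination of
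translates of $u$. The main observation is that the number of negative
eigenvalues of a form does not depend on the scalar product, so that
\emph{$W$ itself may be taken as the scalar product}. Adding a multiple of
$W$ then translates the spectrum rigidly, while the rank one perturbation
moves the eigenvalues by at most $2\epsilon$ in total. Finally, since $W$ has
only to be positive, there is no convolution equation to solve: the
coefficients $\pm\e^{-\gamma|j-y|}$ with small $\gamma$ will do.

Several of these ideas are borrowed. Averaging in the direction of a positive
combination $\sum_jt_ju(\cdot-j)$, at the price $\|t\|_1\Var(f)$, comes from
\cite{V02,KV}. Slowly decaying exponential coefficients were used to produce
positivity by Veseli\'c \cite{V11} for Gaussian potentials, and by Elgart,
Tautenhahn, and Veseli\'c \cite[Appendix]{ETV} for fractional moments on the
lattice. Combes and Hislop \cite{CH21} bound the trace by a Poincar\'e
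inequality when $u\geq0$. In the same paper they derive spectral averaging
from analytic perturbation theory, using an orthogonality relation that is
close in spirit to our choice of scalar product. The contribution of this
note is the counting argument of Sections \ref{s:av} and \ref{s:WE}. We are
also not aware of an earlier statement of Theorem \ref{main} in the continuum
under the sole condition $s_a(0)\neq0$.

The note is arranged as follows. Section \ref{s:av} contains an inequality
for finite matrices. In Section \ref{s:WE} it is turned into a Wegner
estimate under a positivity hypothesis on $u$, which is checked for
generalized step functions in Section \ref{s:step}. The appendix justifies
\eqref{form}.

\section{Averaging the Number of Negative Eigenvalues}\label{s:av}

For a Hermitian form $A$ on a complex vector space let $\nu(A)$ be the
supremum of the dimensions of the subspaces on which $A$ is negative
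definite. This definition involves no scalar product. If $A$ is the form of a
semibounded self-adjoint operator with respect to some scalar product, then
by the min-max principle $\nu(A)$ is the dimension of its spectral subspace
for $(-\infty,0)$.

\begin{theorem}\label{t:av}
Let $A_0,V_1,\ldots,V_n$ and $K$ be Hermitian forms on a finite-dimensional
space, and let $f$ be a probability density of finite total variation. For
$s\in\R^n$ put
\begin{equation*}
A(s)=A_0+\sum_{j=1}^n s_jV_j,\qquad F(s)=\prod_{j=1}^n f(s_j).
\end{equation*}
Suppose that $W=\sum_jt_jV_j$ is positive definite for some $t\in\R^n$, that
$K$ has rank at most one, and that $0\leq K\leq\delta W$. Then
\begin{equation}\label{av}
\int_{\R^n}\bigl[\nu(A(s)-K)-\nu(A(s))\bigr]F(s)\,\dd s
\leq\frac\delta2\,\|t\|_1\Var(f).
\end{equation}
\end{theorem}

\begin{proof}
Represent all forms by matrices in a basis which is orthonormal with respect
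to $W$. Then
\begin{equation*}
A(s+ht)=A(s)+hI,\qquad K\geq0,\qquad\tr K\leq\delta.
\end{equation*}
Let $\lambda_k(s)$ and $\mu_k(s)$ be the increasingly ordered eigenvalues of
$A(s)$ and $A(s)-K$, respectively, and set
\begin{equation*}
\Phi(s)=\sum_k\bigl(\min\{\lambda_k(s),0\}-\min\{\mu_k(s),0\}\bigr).
\end{equation*}
Since $\mu_k\leq\lambda_k$, we have
\begin{equation}\label{Phi}
0\leq\Phi\leq\sum_k(\lambda_k-\mu_k)=\tr K\leq\delta.
\end{equation}
Replacing $s$ by $s+ht$ adds $h$ to every $\lambda_k$ and $\mu_k$. The right
derivative of $\min\{x,0\}$ is the indicator of $\{x<0\}$. Therefore, for
every $s$,
\begin{equation}\label{deriv}
\nu(A(s)-K)-\nu(A(s))=\lim_{h\downarrow0}\frac{\Phi(s)-\Phi(s+ht)}{h},
\end{equation}
and the quotients are bounded in modulus by the size of the matrices.

Now we move the translation from $\Phi$ to $F$. As $F$ and its translate have
the same integral, \eqref{Phi} gives
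\begin{align*}
\int\bigl[\Phi(s)-\Phi(s+ht)\bigr]F(s)\,\dd s
&=\int\Bigl(\Phi(s)-\frac\delta2\Bigr)\bigl[F(s)-F(s-ht)\bigr]\dd s\\
&\leq\frac\delta2\,\|F-F(\cdot-ht)\|_1\\
&\leq\frac\delta2\sum_{j=1}^n\|f-f(\cdot-ht_j)\|_1
\leq\frac\delta2\,h\,\|t\|_1\Var(f).
\end{align*}
In the last line we translated one coordinate at a time and used that for
$r>0$
\begin{equation*}
\|f-f(\cdot\pm r)\|_1
=\int_0^r\sum_{k\in\Z}\bigl|f(x+(k+1)r)-f(x+kr)\bigr|\,\dd x\leq r\Var(f).
\end{equation*}
Divide by $h$ and let $h\downarrow0$. By \eqref{deriv} and dominated
convergence we arrive at \eqref{av}.
\end{proof}

\begin{remark}
The function $\Phi$ is the spectral shift function of the two matrices,
integrated over the negative half-axis (cf.\ \cite{Kos}). The equality in
\eqref{Phi} is the simplest instance of the Lifshitz--Krein trace formula.
\end{remark}

\section{Wegner Estimate}\label{s:WE}

In this section $u\in L^p(\R^d)$ need not be a generalized step function. We
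ask instead for the following variant of Hypothesis 2 of \cite{KV}.

\begin{hypothesis}\label{hyp}
There is a $T<\infty$ such that for each $y\in\R^d$ one can find a real
sequence $t\in\ell^1(\Z^d)$ with $\|t\|_1\leq T$ for which
$W=\sum_jt_j\,u(\cdot-j)$ satisfies
\begin{equation*}
W>0\quad\text{a.e.\ on }\R^d,\qquad
W\geq1\quad\text{a.e.\ on }\Lambda_1(y).
\end{equation*}
\end{hypothesis}

\begin{theorem}\label{t:WE}
Under Hypothesis \ref{hyp}, for all $E\geq-c_0$, $\epsilon\geq0$, and
$l\geq1$,
\begin{equation*}
\E\bigl\{\tr\EE_\omega^l([E-\epsilon,E])\bigr\}
\leq2^d\,T\,(1+c_0+E)^{d/2}\Var(f)\,\epsilon\,l^d.
\end{equation*}
\end{theorem}

\begin{proof}
The left-hand side is monotone in $\epsilon$, so we may take $\epsilon>0$.
Put $\rho=(1+c_0+E)^{1/2}$ and cut $\Lambda_l$ into
$m=\lceil\rho l\rceil^d\leq(2\rho l)^d$ equal cubes $Q_1,\ldots,Q_m$. Their
side length is at most $1/\rho\leq1$. Let $P_i$ be the orthogonal projection
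onto the line spanned by the indicator of $Q_i$, and let
$P=P_1+\dots+P_m$. Set $A_\omega=H_\omega^l-E+\epsilon$, regarded as a form
on $\fD$.

Take $\psi\neq0$ in the range of $\EE_\omega^l((-\infty,E])$. The Poincar\'e
inequality on each $Q_i$ (the first nonzero Neumann eigenvalue of a cube of
side $r$ is $\pi^2/r^2$) and \eqref{form} yield
\begin{equation*}
\|\psi\|^2-\|P\psi\|^2=\|\psi-P\psi\|^2
\leq\frac{\|\nabla\psi\|^2}{\pi^2\rho^2}
\leq\frac{2(c_0+E)}{\pi^2\rho^2}\|\psi\|^2<\frac12\|\psi\|^2.
\end{equation*}
Hence $P$ is injective on this range, which thus has dimension at most $m$,
and
\begin{equation*}
\langle\psi,(A_\omega-2\epsilon P)\psi\rangle
\leq\epsilon\|\psi\|^2-2\epsilon\|P\psi\|^2<0.
\end{equation*}
So $\tr\EE_\omega^l((-\infty,E])\leq\nu(A_\omega-2\epsilon P)$. Subtracting
$\tr\EE_\omega^l((-\infty,E-\epsilon))=\nu(A_\omega)\leq m$ we get
\begin{equation}\label{count}
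\tr\EE_\omega^l([E-\epsilon,E])\leq\nu(A_\omega-2\epsilon P)-\nu(A_\omega).
\end{equation}

Next we pass to matrices. Let $\fD_k$ be the span of the first $k$
eigenfunctions of $-\Delta$ on $\Lambda_l$ with the chosen boundary
conditions, and write $\nu_k(B)=\nu(B|_{\fD_k})$. The union of the $\fD_k$ is
$H^1$-dense in $\fD$. Hence
\begin{equation}\label{galerkin}
\nu_k(B)\uparrow\nu(B)\qquad\text{as }k\to\infty
\end{equation}
for every $H^1$-continuous form $B$ on $\fD$. Indeed, if the matrix of $B$ on
finitely many vectors is negative definite, it remains so when these vectors
are slightly perturbed.

Fix $k$ and $i$. Choose $y$ with $Q_i\subset\Lambda_1(y)$ and take $t$ and
$W$ from Hypothesis \ref{hyp}. As a form on $\fD_k$, $W$ is positive definite
and
\begin{equation*}
\langle\psi,P_i\psi\rangle\leq\int_{Q_i}|\psi|^2\leq\langle\psi,W\psi\rangle.
\end{equation*}
Only finitely many of the functions $u(\cdot-j)$ are nonzero on $\Lambda_l$.
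We use these as the forms $V_j$ of Theorem \ref{t:av}, with $s_j=\omega_j$,
\begin{equation*}
A(s)=A_\omega-2\epsilon\sum_{r<i}P_r,\qquad K=2\epsilon P_i,\qquad
\delta=2\epsilon.
\end{equation*}
The result is
\begin{equation*}
\E\Bigl\{\nu_k\Bigl(A_\omega-2\epsilon\sum_{r\leq i}P_r\Bigr)\Bigr\}
\leq\E\Bigl\{\nu_k\Bigl(A_\omega-2\epsilon\sum_{r<i}P_r\Bigr)\Bigr\}
+\epsilon\,T\Var(f).
\end{equation*}
Add these inequalities for $i=1,\ldots,m$ and let $k\to\infty$. By
\eqref{galerkin} and monotone convergence,
\begin{equation*}
\E\{\nu(A_\omega-2\epsilon P)\}\leq\E\{\nu(A_\omega)\}+m\,\epsilon\,T\Var(f).
\end{equation*}
Since $\nu(A_\omega)\leq m\leq(2\rho l)^d$, the theorem follows from
\eqref{count}.
\end{proof}

\section{Generalized Step Functions}\label{s:step}

It remains to exhibit the coefficients $t_j$. We choose them as in
\cite{V11,ETV}. Below, $|\cdot|$ is the maximum norm on $\R^d$.

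\begin{lemma}\label{l:weights}
A generalized step function with $s_a(0)\neq0$ satisfies Hypothesis
\ref{hyp}, with $T$ depending only on $d$, $a$, and $\kappa$.
\end{lemma}

\begin{proof}
Write $\sigma=s_a(0)=\sum_ka_k$ and fix $\gamma>0$ so small that
\begin{equation*}
\sum_k|a_k|\bigl(\e^{\gamma|k|}-1\bigr)\leq|\sigma|/2.
\end{equation*}
The numbers $\tau_j=\e^{-\gamma|j-y|}$ satisfy
$|\tau_{j-k}-\tau_j|\leq(\e^{\gamma|k|}-1)\tau_j$, whence
\begin{equation*}
\frac1\sigma\sum_ka_k\tau_{j-k}
=\tau_j+\frac1\sigma\sum_ka_k(\tau_{j-k}-\tau_j)\geq\frac{\tau_j}2.
\end{equation*}
Rearranging a series which converges absolutely in $L^p$ and using
$w\geq\kappa\chi_0$, we find
\begin{equation*}
\frac1\sigma\sum_j\tau_j\,u(\cdot-j)
=\sum_j\Bigl(\frac1\sigma\sum_ka_k\tau_{j-k}\Bigr)w(\cdot-j)
\geq\frac\kappa2\sum_j\tau_j\chi_j.
\end{equation*}
The right-hand side is positive almost everywhere. It is at least
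$\kappa\e^{-\gamma}/2$ almost everywhere on $\Lambda_1(y)$, because
$\Lambda_1(j)$ meets this cube only if $|j-y|<1$. Thus we may take
\begin{equation*}
t_j=\frac{2\e^\gamma}{\kappa\sigma}\,\tau_j,\qquad
T=\frac{2\e^{2\gamma}}{\kappa|\sigma|}\sum_{j\in\Z^d}\e^{-\gamma|j|}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $E<-c_0$ the left-hand side of \eqref{wegner} vanishes by \eqref{form}.
For $E\geq-c_0$ combine Lemma \ref{l:weights} and Theorem \ref{t:WE} with
$(1+c_0+E)^{d/2}\leq C_d\,\e^{c_0+E}$, where $C_d$ depends only on $d$. This
proves \eqref{wegner}. Fatou's lemma now gives
\begin{equation*}
0\leq N(E)-N(E')\leq C\,\e^{E}\Var(f)\,(E-E')
\end{equation*}
for all continuity points $E'<E$ of $N$. These points are dense and $N$ is
monotone, so the inequality holds for all $E'<E$. The remaining assertions
follow.
\end{proof}

\begin{remark}\label{r:const}
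The constant in \eqref{wegner} has to depend on a bound for $\supp f$. Take
$d=l=1$, periodic boundary conditions, $V_0=0$, $u=-\chi_0$, and $f$ uniform
on $[0,M]$, so that $\Var(f)=2/M$. Then $-\omega_0$ is an eigenvalue. For
$E=-M/2$ and $\epsilon=M/2$ the left-hand side of \eqref{wegner} is at least
$1/2$, while the right-hand side equals $C\e^{-M/2}$. In our proof the
dependence enters only through $c_0$. In \cite{KV} it enters through the
supremum over $\omega$ of a local heat trace, in the proof of Theorem 3.1
there.
\end{remark}

\begin{remark}
(i) The step function form can be dispensed with. Let $u$ be bounded and
supported in $\{|x|\leq R\}$, and suppose that $\sum_ju(\cdot-j)\geq c>0$.
Then, for small $\gamma$,
\begin{equation*}
\sum_j\tau_j\,u(x-j)\geq\e^{-\gamma|x-y|}
\Bigl(c-(\e^{\gamma R}-1)\sum_j|u(x-j)|\Bigr)\geq\frac c2\,\e^{-\gamma|x-y|}.
\end{equation*}
So Hypothesis \ref{hyp} holds and Theorem \ref{t:WE} applies.

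(ii) The lattice version of the result (\cite[Theorem 5]{KV}, and
\cite{V10b} for $s_a(0)\neq0$) is obtained in the same way. Let $w$ be the
indicator of the origin and let the $P_i$ be the projections onto the sites
of the box. Then $P=I$ and the space is finite-dimensional, so neither the
Poincar\'e inequality nor \eqref{galerkin} is needed. The bound is
$T\Var(f)\,\epsilon$ times the number of sites.
\end{remark}

\appendix

\section{Form Bounds on Cubes}\label{app}

We recall why \eqref{form} holds uniformly in $l\geq1$ and $\omega$. Let
$V=V_0+V_\omega$ and $\eta=3^{-d}/4$. By the standing assumptions there is a
$b>0$, independent of $\omega$, such that
\begin{equation*}
\|V\varphi\|^2\leq\eta^2\|\Delta\varphi\|^2+b^2\|\varphi\|^2
\leq\|(-\eta\Delta+b)\varphi\|^2,\qquad\varphi\in H^2(\R^d).
\end{equation*}
The square root is operator monotone, so $|V|\leq-\eta\Delta+b$ as forms on
$H^1(\R^d)$. Given $\psi\in H^1(\Lambda_l)$, extend it by even reflections to
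$\Lambda_{3l}$ and multiply by $\max\{0,1-2\dist(\cdot,\Lambda_l)\}$. The
resulting $\varphi\in H^1(\R^d)$ agrees with $\psi$ on $\Lambda_l$ and
satisfies
\begin{equation*}
\|\varphi\|^2\leq3^d\|\psi\|^2,\qquad
\|\nabla\varphi\|^2\leq3^d\bigl(2\|\nabla\psi\|^2+8\|\psi\|^2\bigr).
\end{equation*}
Therefore
\begin{equation*}
\int_{\Lambda_l}|V|\,|\psi|^2\leq\tfrac12\|\nabla\psi\|^2+(2+3^db)\|\psi\|^2.
\end{equation*}
This gives \eqref{form} and the $H^1$-continuity of the form of $H_\omega^l$.

To obtain one constant for all $f$ supported in $[-M,M]$, apply the same
argument to the majorant $|V_0|+M\sum_j|u(\cdot-j)|$ of $|V|$. For compactly
supported $u\in L^p$ its second term is uniformly locally in $L^p$, and with
$p$ as above such functions have $\Delta$-bound zero
\cite[Theorem XIII.96]{RS}.

\end{document}
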